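\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,bm}

\newcommand{\mb}{\mathbf}
\newcommand{\mr}{\mathrm}
\newcommand{\h}{\mathrm{H}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\bSig}{\bm{\Sigma}}
\newcommand{\bGam}{\bm{\Gamma}}
\newcommand{\bXi}{\bm{\Xi}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Large $n$ Analysis of Amplify-and-Forward MIMO Relay Networks:
All Cumulants and the Tails of the Mutual Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

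\begin{document}
\maketitle

\begin{abstract}
The distribution of the mutual information $I$ is analyzed for acyclic
amplify-and-forward MIMO networks with $n$ antennas and Kronecker correlated
Gaussian fading. Any fixed number of hops, relay noise, direct links and
line-of-sight components are admitted. Mean and variance are obtained in closed
form, up to errors $\cO(n^{-1})$ and $\cO(n^{-2})$, from two scalar equations per
link. The generating function $\E[e^{-\nu I}]$ of the replica method is shown to
have no complex zeros in a disc of radius proportional to $n$. This radius is of
optimal order whenever the variance is bounded away from zero. The $p$th cumulant
is bounded by $p!\,C^pn^{2-p}$, simultaneously for all $p$ and $n$. As a result,
the Gaussian approximation of the outage probability at $x$ standard deviations is
correct up to a factor $\exp(\cO((1+x^3)/n))$, for $x$ up to a constant times
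$n$. The proof does not use replicas. It rests on a complex change of variables
that is switched off along the large singular directions of the channel matrices.
\end{abstract}

\section{Introduction}

An amplify-and-forward (AF) relay retransmits a linear function of what it
receives, including its own noise. In a network of such relays, both the
end-to-end channel and the noise covariance at the destination are therefore
polynomials in the fading matrices. The mean of the resulting mutual information
is the ergodic rate. Its lower tail is the outage probability, and since useful
outage probabilities are small, it is the \emph{relative} error of an
approximation that matters.

We first recall what is known for large arrays. Moustakas, Simon and Sengupta
\cite{mss} computed the cumulants for the correlated point-to-point channel by
the replica method, and Hachem et al.\ \cite{hklnp} proved the corresponding
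central limit theorem. Wagner, Rankov and Wittneben \cite{wrw} carried out the
replica computation for the two-hop AF channel without direct link. Their theorem
gives formulas for mean and variance and asserts that every higher cumulant is
$\cO(n^{-1})$. It is conditional on an analytic continuation in the number of
replicas. Rigorous results were obtained by Zhang and Song \cite{zs} for the
double-scattering channel, and by Zhuang, Zhang, Xu and Song \cite{zzxs} for two
hops with relay noise. The latter work is the closest to ours. It approximates
mean, variance and characteristic function with errors $\cO(n^{-1})$. For longer
chains, the first order behavior was found in \cite{fawaz} for noiseless relays
and in \cite{hoydis} for noisy ones. Replica formulas for the mean are given in
\cite{girnyk} for many hops and in \cite{wen} for a direct link.

Higher cumulants have also been studied in random matrix theory. Collins and
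Nagatsu \cite{cn} treat cumulants of fixed order for smooth statistics of
polynomials in Gaussian matrices, and obtain formal expansions of the associated
matrix integrals. Bao and Munoz George \cite{bm} bound the $p$th cumulant of the
trace of a polynomial of degree $d$ by $(p!)^{d/2}(cn)^{2-p}$. Absolute errors of
normal approximations can be bounded by the method of \cite{chatterjee}.
Analyticity in a complex coupling, uniformly in $n$, is obtained by the loop
vertex expansion \cite{rivasseau,gk} when the relevant resolvents are uniformly
bounded. That condition holds for one hop, but fails for two.

In this paper we consider arbitrary acyclic networks and control the generating
function of the mutual information on a complex disc of radius proportional to
$n$. Our main tool is the heat flow transport map of Kim and Milman \cite{km},
which we estimate by a Hamilton--Jacobi majorant in the manner of Brydges and
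Kennedy \cite{bk}. Real transport maps for matrix models are constructed in
\cite{gs,fg,jnp}, and complex contours are used for one-matrix models in
\cite{gkl}. The new step is to continue a truncated transport map to complex
couplings and to cut it off only on a subspace of small dimension. The
contributions are the following:
\begin{itemize}
\item We derive mean and variance for every acyclic AF network. No commutativity,
rank or trace condition is placed on the correlation matrices. The error in the
variance is $\cO(n^{-2})$, which for two hops proves the order predicted in
\cite{wrw} and improves on \cite{zzxs}.
\item We prove that the generating function has a zero-free disc of optimal
order, and that $|\cC_p|\le p!\,C^pn^{2-p}$ for all cumulants $\cC_p$. To our
knowledge this is new already for two hops.
\item We bound the ratio of the outage probability to its Gaussian
approximation, down to probabilities that are exponentially small in $n^2$.
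\end{itemize}

\section{The Network and its Mutual Information}

The network has terminals $1,\dots,K$ with $n$ antennas in total. Vectors in
$\mathbb C^n$ and $n\times n$ matrices are partitioned into blocks according to
the terminals. There are $m\ge1$ fading links, each leading from a terminal to
one with a larger index. Parallel links are allowed. All transmissions are
collected in the matrix
\begin{equation}\label{eq:H}
\mb H=\mb A+\sum_{e=1}^m\mb R_e^{1/2}\mb X_e\mb T_e^{1/2}.
\end{equation}
The $\mb X_e$ are independent $n\times n$ matrices with i.i.d.\ circularly
symmetric complex Gaussian entries of variance $1/n$. The matrices $\mb R_e\ge0$
and $\mb T_e\ge0$ vanish outside the diagonal block of the receiving and the
transmitting terminal of link $e$, respectively. The deterministic matrix $\mb A$
is strictly block lower triangular and holds the line-of-sight components. As in
\cite{wrw}, the forwarding matrices are deterministic, so they can be absorbed
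into $\mb T_e$ and $\mb A$.

The stacked signals $\mb y$ at the terminals and the observation $\mb y_{\mr d}$
of the destination satisfy
\[
\mb y=\mb H\mb y+\mb s+\mb n_{\mr r},\qquad
\mb y_{\mr d}=\bGam^{1/2}\mb y+\mb n_{\mr d}.
\]
Here the input $\mb s$, the relay noise $\mb n_{\mr r}$ and the destination noise
$\mb n_{\mr d}$ are independent circularly symmetric Gaussian vectors with
covariance matrices $\bSig_{\mr s}$, $\bSig_0$ and $\mb I$. Typically $\bGam$ is
the projection onto the antennas of the destination, but any $\bGam\ge0$ is
admitted. The destination knows $\mb H$. With $\bSig_1=\bSig_0+\bSig_{\mr s}$ the
mutual information in nats is
\begin{equation}\label{eq:I}
I=J_1-J_0,\qquad
J_a=\ln\det\left(\mb I+\bGam(\mb I-\mb H)^{-1}\bSig_a(\mb I-\mb H)^{-\h}\right).
\end{equation}
Since $\mb H^K=\mb 0$, we can also write
\begin{equation}\label{eq:P}
J_a=\ln\det(\mb I+\mb P_a\mb P_a^\h),\qquad
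\mb P_a=\bGam^{1/2}(\mb I+\mb H+\dots+\mb H^{K-1})\bSig_a^{1/2}.
\end{equation}

Our only standing assumption is that $\mb A,\mb R_e,\mb T_e,\bSig_a,\bGam$ have
spectral norm $\|\cdot\|$ at most $b$. Positive constants $c$, $C$ and those
implied by $\cO(\cdot)$ depend on $K,m,b$ only, unless stated otherwise, and may
change from line to line. We write $\tr=\frac1n\Tr$, $\varrho(\cdot)$ for the
spectral radius, and $\sigma_1(\cdot)\ge\sigma_2(\cdot)\ge\dots$ for singular
values.

\section{Results}

For each $a\in\{0,1\}$ consider the following equations in $2m$ unknowns
$s_e,t_e\ge0$:
\begin{equation}\label{eq:fp}
s_e=\tr\left(\mb T_e[\bar{\mb G}_a]_{22}\right),\qquad
t_e=\tr\left(\mb R_e[\bar{\mb G}_a]_{11}\right),\qquad e=1,\dots,m.
\end{equation}
The subscripts denote the $n\times n$ blocks of
$\bar{\mb G}_a=\bar{\mb L}_a^{-1}$, where
\[
\bar{\mb L}_a=\begin{pmatrix}
\bSig_a+\sum_es_e\mb R_e&\mb I-\mb A\\
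-(\mb I-\mb A)^\h&\bGam+\sum_et_e\mb T_e\end{pmatrix}.
\]
For $\alpha\in\{1,\dots,2m\}$ let $\bar\alpha=\alpha\pm m$ be the partner index
in the same range, and put
\[
\mb U_e=\begin{pmatrix}\mb R_e^{1/2}\\ \mb 0\end{pmatrix},\qquad
\mb U_{m+e}=\begin{pmatrix}\mb 0\\ \mb T_e^{1/2}\end{pmatrix}.
\]
For $2n\times2n$ matrices $\mb G,\mb G'$ define the $2m\times2m$ matrix
$\cN(\mb G,\mb G')$ by
\begin{equation}\label{eq:N}
\cN(\mb G,\mb G')_{\beta\gamma}
=\tr\left[(\mb U_{\bar\beta}^\h\mb G\mb U_\gamma)
(\mb U_{\bar\beta}^\h\mb G'\mb U_\gamma)^\h\right].
\end{equation}
Finally, let $g_I(\nu)=\E[e^{-\nu I}]$, let $\cC_p$ be the $p$th cumulant of $I$,
and let $Q$ be the standard Gaussian tail function.

\begin{theorem}\label{thm:main}
For each $a$ the system \eqref{eq:fp} has exactly one nonnegative solution. At
these solutions put
\[
\bar J_a=\ln\det\bar{\mb L}_a-n\sum_{e=1}^ms_et_e,\qquad
\mb N_{aa'}=\cN(\bar{\mb G}_a,\bar{\mb G}_{a'}).
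\]
Then $\varrho(\mb N_{aa'})\le1-c$ and $\det(\mb I-\mb N_{aa'})>0$. For the mutual
information \eqref{eq:I} the following holds.
\begin{itemize}
\item[(a)] The mean is $\E[I]=\bar I+\cO(n^{-1})$ with $\bar I=\bar J_1-\bar J_0$.

\item[(b)] The variance is $\Var[I]=V+\cO(n^{-2})$ with
\[
V=-\ln\det(\mb I-\mb N_{11})-\ln\det(\mb I-\mb N_{00})+2\ln\det(\mb I-\mb N_{10}).
\]

\item[(c)] The function $g_I$ has no zeros in the complex disc $|\nu|\le cn$, and
on this disc
\begin{equation}\label{eq:cgf}
\Big|\ln g_I(\nu)+\nu\bar I-\frac{\nu^2}2V\Big|\le C\,\frac{|\nu|+|\nu|^3}{n}.
\end{equation}
For all $p\ge1$ and all $n$,
\begin{equation}\label{eq:cum}
|\cC_p|\le p!\,C^p\,n^{2-p}.
\end{equation}

\item[(d)] Let $V\ge v_0>0$, let the constants depend on $v_0$ as well, and let
$n\ge C$. Then $P_{\mr{out}}(x)=\Prob[I\le\bar I-x\sqrt V]$ satisfies
$\sup_{x\in\mathbb R}|P_{\mr{out}}(x)-Q(x)|\le C/n$ and
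\begin{equation}\label{eq:out}
\left|\ln\frac{P_{\mr{out}}(x)}{Q(x)}\right|\le C\,\frac{1+x^3}{n},
\qquad 0\le x\le cn.
\end{equation}
The same bounds hold for the upper tail. Moreover, $g_I$ does have a zero with
$|\nu|\le Cn$.

\item[(e)] Suppose that the source is connected through Rayleigh links only:
$\bSig_{\mr s}$ is supported on terminal $1$, and the first block columns of
$\mb A$, $\bSig_0$ and $\bGam$ vanish. Then $V\ge c(\bar I/n)^4$.
\end{itemize}
\end{theorem}

By (d), the Gaussian outage formula has vanishing relative error for
$x=o(n^{1/3})$, and it has the correct exponent for $1\ll x\ll n$. By (e), for
Rayleigh networks this requires only that the ergodic rate be proportional to
$n$. Part (c) is a consequence of a statement that does not refer to networks.

\begin{theorem}\label{thm:zero}
Let each of $\mb P_1,\dots,\mb P_\ell$ be a sum of at most $\ell$ products
$\mb D_0\mb Z_1\mb D_1\cdots\mb Z_r\mb D_r$ with $0\le r\le\ell$. Here every
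$\mb Z_i$ is one of $\mb X_1,\mb X_1^\h,\dots,\mb X_m,\mb X_m^\h$, and the
$\mb D_i$ are deterministic $n\times n$ matrices of norm at most $b$. Let
\[
F=\sum_{i=1}^\ell c_i\ln\det(\mb I+\mb P_i\mb P_i^\h),\qquad c_i\in[-1,1].
\]
There are $c,C>0$, depending on $m,b,\ell$ only, such that
$\E[e^{-\nu F}]\neq0$ and $|\ln\E[e^{-\nu F}]|\le Cn^2$ for all complex $\nu$
with $|\nu|\le cn$.
\end{theorem}

\section{Mathematical Tools}

This section lists the known facts that enter the proof and explains its main
idea.

\subsection{Generating Functions}

Since $|F|\le Cn\ln(2+\max_e\|\mb X_e\|)$, the function $\E[e^{-\nu F}]$ is
entire. We always take the branch of its logarithm that vanishes at $\nu=0$, so
that $\ln g_I(\nu)=\sum_{p\ge1}\cC_p(-\nu)^p/p!$. Cumulant bounds are turned into
tail estimates by the case $\gamma=0$ of \cite[Lemma 2.3 and Corollary 2.1]{ss};
see also \cite{djs}.

\begin{lemma}\label{lem:ss}
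There are absolute constants $c,C>0$ with the following property. Let $\xi$ have
mean $0$ and variance $1$, and let its $p$th cumulant be bounded in modulus by
$p!/\delta^{p-2}$ for all $p\ge3$, where $\delta\ge C$. Then
$\sup_x|\Prob[\xi\ge x]-Q(x)|\le C/\delta$, and
$|\ln(\Prob[\xi\ge x]/Q(x))|\le C(1+x^3)/\delta$ for $0\le x\le c\delta$.
\end{lemma}

\subsection{Gaussian Identities}

Let $\mb x$ be a centered real Gaussian vector with covariance $\frac1n\mb I$.
Let $\mb x'=\tau\mb x+\sqrt{1-\tau^2}\,\mb x''$, where $\mb x''$ is an
independent copy. We call $\mb x'$ a $\tau$-correlated copy of $\mb x$. For
smooth $\Phi,\Psi$ with polynomially bounded derivatives we have
$\E[x_i\Phi]=\frac1n\E[\partial_i\Phi]$ and
\begin{equation}\label{eq:cov}
\Cov[\Phi(\mb x),\Psi(\mb x)]
=\frac1n\int_0^1\E[\nabla\Phi(\mb x)\cdot\nabla\Psi(\mb x')]\,d\tau,
\qquad \Var[\Phi]\le\frac1n\E|\nabla\Phi|^2 .
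\end{equation}
If $\Phi$ is Lipschitz with constant $\kappa$, then
\begin{equation}\label{eq:conc}
\E[e^{\Phi}]\le\exp\left(\E[\Phi]+\kappa^2/(2n)\right).
\end{equation}
These facts, and the bound $\E\|\mb X_e\|\le C$, are standard \cite{ps,ledoux}.

Let $\cV$ be the real space of block diagonal matrices
$\mb S=\mr{diag}(\mb S_1,\dots,\mb S_{2m})$ with Hermitian $n\times n$ blocks and
inner product $\Tr(\mb S\mb S')$. Let $\cV_{\mathbb C}$ be its complexification,
and let $\mb S_w\in\cV$ have density proportional to $\exp(-\frac n2\Tr\mb S^2)$.
Through $\mb X_e=(\mb S_{2e-1}+\imath\mb S_{2e})/\sqrt2$ we regard $F$ as a
function on $\cV$, and $F(\mb S_w)$ has the required distribution. We fix a
constant $C_0\ge\E\|\mb S_w\|$. By \eqref{eq:conc},
\begin{equation}\label{eq:mom}
\left(\E\|\mb S_w\|^j\right)^{1/j}\le C(1+\sqrt{j/n}),\qquad j\ge1 .
\end{equation}

\subsection{Matrix Inequalities}

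For linear maps between spaces of matrices, norms and singular values refer to
the Frobenius inner product. Real linear maps are extended complex linearly. We
use four facts, of which (M1) and (M3) are found in \cite{bhatia}.
\begin{itemize}
\item[(M1)] $|\det(\mb I+\mb Z)|\le\prod_i(1+\sigma_i(\mb Z))$.
\item[(M2)] If $\|\mb Z\|,\|\mb Z'\|\le\frac12$, then
$|\Tr\ln(\mb I+\mb Z)-\Tr\ln(\mb I+\mb Z')|\le2\rank(\mb Z-\mb Z')$. This follows
by differentiating along the segment from $\mb Z$ to $\mb Z'$.
\item[(M3)] For smooth real $f$ the map $\mb Z\mapsto f(\mb Z)$ is smooth on
Hermitian matrices. In an eigenbasis of $\mb Z$, with eigenvalues $z_i$, its
derivative multiplies entry $(i,j)$ by $(f(z_i)-f(z_j))/(z_i-z_j)$, read as
$f'(z_i)$ if $z_i=z_j$.
\item[(M4)] If $\mb B,\mb B'$ have nonnegative entries and
$|Z_{ij}|^2\le B_{ij}B'_{ij}$, then
$\varrho(\mb Z)^2\le\varrho(\mb B)\varrho(\mb B')$. Indeed, the entrywise
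inequality passes to all powers by the Cauchy--Schwarz inequality.
\end{itemize}

\subsection{Complex Change of Variables}\label{sec:change}

Let $\mb P$ be one of the polynomials in Theorem \ref{thm:zero}. Both $\mb P$ and
$\mb P^\h$ are sums of \emph{words}
$\mb D_0\mb S_{j_1}\mb D_1\cdots\mb S_{j_r}\mb D_r$. Hence
\[
\bXi(\mb S)=\begin{pmatrix}\mb 0&\mb P\\-\mb P^\h&\mb 0\end{pmatrix}
\]
extends to a polynomial on $\cV_{\mathbb C}$. For $\mb S\in\cV$ it is
skew-Hermitian, so $\|(\mb I+\bXi(\mb S))^{-1}\|\le1$, and
$J(\mb S)=\ln\det(\mb I+\mb P\mb P^\h)=\ln\det(\mb I+\bXi(\mb S))$. If
$\mb Z\in\cV_{\mathbb C}$ satisfies
$\|\bXi(\mb S+\mb Z)-\bXi(\mb S)\|\le\frac12$, we set
\begin{equation}\label{eq:ext}
J(\mb S+\mb Z)=J(\mb S)
+\Tr\ln\left(\mb I+(\mb I+\bXi(\mb S))^{-1}[\bXi(\mb S+\mb Z)-\bXi(\mb S)]\right).
\end{equation}
This is holomorphic in $\mb Z$. For $\mb Z\in\cV$ it agrees with the original
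definition, because $\det(\mb I+\cdot)$ is positive on the segment from
$\bXi(\mb S)$ to $\bXi(\mb S+\mb Z)$. We extend $F$ term by term.

Write $z=-\nu/n$. For a smooth map $\psi:\cV\to\cV_{\mathbb C}$ with derivative
$D\psi$ put, wherever \eqref{eq:ext} applies,
\begin{equation}\label{eq:E}
\cE_z[\psi](\mb S)=\exp\Big(nzF(\mb S+\psi)-n\Tr(\mb S\psi)-\frac n2\Tr\psi^2\Big)
\det(\mr{id}+D\psi),
\end{equation}
with $\psi$ and $D\psi$ evaluated at $\mb S$. Suppose that $z$ is real, $\psi$ is
bounded and $\cV$-valued, and $D\psi$ is polynomially bounded. Then
$\mb S\mapsto\mb S+\psi(\mb S)$ is properly homotopic to the identity and has
degree one. The degree formula \cite[\S4]{bt} and dominated convergence give
\begin{equation}\label{eq:change}
\E[e^{nzF(\mb S_w)}]=\E\big[\cE_z[\psi](\mb S_w)\big].
\end{equation}
Injectivity is not needed here, since the Jacobian enters with its sign.

For imaginary $z$ the left side of \eqref{eq:change} can be as small as
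$e^{-cn^2}$, due to cancellation. Events of probability $e^{-cn}$ can therefore
not be discarded. We will construct a map $\psi$, holomorphic in $z$, for which
the integrand on the right is almost constant unless $\mb S_w$ has large
eigenvalues. Each large eigenvalue will raise the integrand by less than it costs
in probability. After the change of variables there is no cancellation left.

\section{Proof}

Parts (a) and (b) are proved in the first two subsections. They combine
linearization, as in \cite{ht}, with the Gaussian calculus of \cite{hklnp} and a
stability argument through nonnegative matrices, as in \cite{hln}. The next three
subsections prove Theorem \ref{thm:zero} and can be read independently. The last
one completes the proof of Theorem \ref{thm:main}.

\subsection{Linearizing the Determinant}

Let $\bSig,\bGam\ge0$, let $\det\mb M=1$, and put
$\bm\Omega=\mb M^{-1}\bSig\mb M^{-\h}$. The matrix
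$\left(\begin{smallmatrix}\bSig&\mb M\\-\mb M^\h&\bGam\end{smallmatrix}\right)$
has determinant $\det(\mb I+\bGam\bm\Omega)$ and inverse
\[
\mb G=\begin{pmatrix}
\mb M^{-\h}\bGam(\mb I+\bm\Omega\bGam)^{-1}\mb M^{-1}
&-\mb M^{-\h}(\mb I+\bGam\bm\Omega)^{-1}\\
(\mb I+\bm\Omega\bGam)^{-1}\mb M^{-1}&\bm\Omega(\mb I+\bGam\bm\Omega)^{-1}
\end{pmatrix}.
\]
Consequently
\begin{equation}\label{eq:blocks}
0\le\mb G_{11}\le\mb M^{-\h}\bGam\mb M^{-1},\qquad
0\le\mb G_{22}\le\mb M^{-1}\bSig\mb M^{-\h},\qquad \mb G_{12}=-\mb G_{21}^\h .
\end{equation}
As $\mb G_{21}=(\mb I-\mb G_{22}\bGam)\mb M^{-1}$, the norm $\|\mb G\|$ is bounded
by a polynomial in $\|\bSig\|,\|\bGam\|,\|\mb M^{-1}\|$. Put $\epsilon_e=1$ and
$\epsilon_{m+e}=-1$. For two inverses of this form, \eqref{eq:blocks} gives
\begin{equation}\label{eq:sign}
\cN(\mb G,\mb G')_{\beta\gamma}=-\epsilon_\beta\epsilon_\gamma
\tr(\mb U_{\bar\beta}^\h\mb G\mb U_\gamma\mb U_\gamma^\h\mb G'\mb U_{\bar\beta}),
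\qquad
\overline{\cN(\mb G,\mb G')_{\beta\gamma}}=\cN(\mb G,\mb G')_{\bar\gamma\bar\beta}.
\end{equation}
By the second identity, $\det(\mb I-\tau\cN(\mb G,\mb G'))$ is real for real
$\tau$. By the Cauchy--Schwarz inequality and (M4),
\begin{equation}\label{eq:rho}
\varrho(\cN(\mb G,\mb G'))^2\le\varrho(\cN(\mb G,\mb G))\,\varrho(\cN(\mb G',\mb G')).
\end{equation}

We drop the index $a$ where only one value is involved. Put
$\mb M_0=\mb I-\mb A$, $\mb Y_e=-\mb X_e$, $\mb Y_{m+e}=\mb X_e^\h$ and
\[
\mb L^0=\begin{pmatrix}\bSig&\mb M_0\\-\mb M_0^\h&\bGam\end{pmatrix},\qquad
\mb L=\mb L^0+\sum_\alpha\mb U_\alpha\mb Y_\alpha\mb U_{\bar\alpha}^\h,\qquad
\mb L(q)=\mb L^0+\sum_\alpha q_\alpha\mb U_\alpha\mb U_\alpha^\h .
\]
Then $\mb L$ has the above form with $\mb M=\mb I-\mb H$, so $J=\ln\det\mb L$.
From now on $\mb G=\mb L^{-1}$. Every fixed moment of $\|\mb G\|$ is $\cO(1)$ by
\eqref{eq:mom}. With $q=(s_1,\dots,s_m,t_1,\dots,t_m)$ and
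$\bar{\mb G}=\mb L(q)^{-1}$, the system \eqref{eq:fp} reads
$q_\alpha=\tr(\mb U_{\bar\alpha}^\h\bar{\mb G}\mb U_{\bar\alpha})$.

\begin{lemma}\label{lem:fp}
A solution $q\ge0$ exists. Every such solution satisfies $|q|\le C$ and
$\varrho(\cN(\bar{\mb G},\bar{\mb G}))\le1$.
\end{lemma}

\begin{IEEEproof}
Number the links in the order of their transmitting terminals. Since
$\mb M_0^{-1}$ is block lower triangular,
\begin{equation}\label{eq:acyclic}
\mb T_e^{1/2}\mb M_0^{-1}\mb R_f^{1/2}=\mb 0\qquad\text{unless }f<e .
\end{equation}
By \eqref{eq:blocks}, the right sides of \eqref{eq:fp} are therefore nonnegative
and at most $C(1+\sum_{f<e}s_f)$ and $C(1+\sum_{f>e}t_f)$, respectively. By
induction this bounds all solutions. It also provides an invariant box, so
Brouwer's theorem gives a solution.

Let $\mb N=\cN(\bar{\mb G},\bar{\mb G})$, which has nonnegative entries. From
\[
\bar{\mb G}+\bar{\mb G}^\h=\bar{\mb G}(\mb L(q)+\mb L(q)^\h)\bar{\mb G}^\h
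\ge2\sum_\gamma q_\gamma\bar{\mb G}\mb U_\gamma\mb U_\gamma^\h\bar{\mb G}^\h
\]
we get $\mb Nq\le q$ entrywise. Thus $N_{\beta\gamma}=0$ if
$q_\beta=0<q_\gamma$, so $\mb N$ is block triangular. Its block on
$\{\beta:q_\beta>0\}$ has spectral radius at most $1$. We show that the block on
$\{\beta:q_\beta=0\}$ is nilpotent. If $s_e=0$, then
$\mb T_e^{1/2}\bar{\mb G}_{22}=\mb 0$, and $\bar{\mb G}\mb L(q)=\mb I$ gives
$\mb T_e^{1/2}\bar{\mb G}_{21}=\mb T_e^{1/2}\mb M_0^{-1}$. By \eqref{eq:acyclic},
row $e$ of $\mb N$ is then supported on the columns $f<e$. Likewise, $t_e=0$
gives $\mb R_e^{1/2}\bar{\mb G}_{11}=\mb 0$ and
$\mb R_e^{1/2}\bar{\mb G}_{12}=-\mb R_e^{1/2}\mb M_0^{-\h}$. Row $m+e$ is then
supported on the columns $m+f$ with $f>e$. This proves the claim.
\end{IEEEproof}

\subsection{Evaluating Mean and Variance}\label{sec:meanvar}

\emph{Approximate equations.}
Let $\mb G$ belong to $\bSig_a$. Let $\mb G'$ belong to $\bSig_{a'}$ and to a
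$\tau$-correlated copy of the fading matrices. For deterministic
$\mb Z,\mb Z'$ of bounded norm, the squared gradients of $\tr(\mb Z\mb G)$ and
$\tr(\mb Z\mb G\mb Z'\mb G')$ with respect to the underlying Gaussian variables
are at most $Cn^{-1}(1+\|\mb G\|+\|\mb G'\|)^6$. By \eqref{eq:cov},
\begin{equation}\label{eq:poinc}
\Var[\tr(\mb Z\mb G)]+\Var[\tr(\mb Z\mb G\mb Z'\mb G')]=\cO(n^{-2}).
\end{equation}
The expectation of a product of two such traces thus factorizes up to
$\cO(n^{-2})$.

Integration by parts reads
$\E[(\mb Y_\alpha)_{ij}\Phi]=-\frac1n\E[\partial\Phi/\partial(\mb Y_{\bar\alpha})_{ji}]$.
We apply it to $\mb L\mb G=\mb I$ and to $\mb L\mb G\mb Z\mb G'=\mb Z\mb G'$. With
$\hat q_\alpha=\tr(\mb U_{\bar\alpha}^\h\mb G\mb U_{\bar\alpha})\ge0$ this gives
\begin{align}
\mb I&=\E[\mb L(\hat q)\mb G],\label{eq:one}\\
\mb Z\,\E[\mb G']&=\E[\mb L(\hat q)\mb G\mb Z\mb G']
+\tau\sum_\alpha\mb U_\alpha\mb U_\alpha^\h\,
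\E\big[\tr(\mb U_{\bar\alpha}^\h\mb G\mb Z\mb G'\mb U_{\bar\alpha})\,\mb G'\big].
\label{eq:two}
\end{align}
Put $\tilde q=\E[\hat q]$ and $\tilde{\mb G}=\mb L(\tilde q)^{-1}$, and define
$\tilde{\mb G}'$ in the same way. These quantities are bounded. Multiplying
\eqref{eq:one} by $\mb Z\tilde{\mb G}$, taking the trace and factorizing, we find
\begin{equation}\label{eq:one2}
\E[\tr(\mb Z\mb G)]=\tr(\mb Z\tilde{\mb G})+\cO(n^{-2}).
\end{equation}
In \eqref{eq:two} take $\mb Z=\mb U_\gamma\mb U_\gamma^\h$, multiply by
$\mb U_{\bar\beta}^\h\tilde{\mb G}$ on the left and by $\mb U_{\bar\beta}$ on the
right, and take the trace. By \eqref{eq:sign}, \eqref{eq:poinc} and
\eqref{eq:one2}, the matrix $\bm\Theta_\tau=\E[\cN(\mb G,\mb G')]$ satisfies,
uniformly in $\tau\in[0,1]$,
\begin{equation}\label{eq:two2}
\bm\Theta_\tau=\tilde{\mb N}+\tau\tilde{\mb N}\bm\Theta_\tau+\cO(n^{-2}),
\qquad\tilde{\mb N}=\cN(\tilde{\mb G},\tilde{\mb G}').
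\end{equation}

\emph{Stability.}
Take $a=a'$ and $\tau=1$. Then $\bm\Theta_1$ and $\tilde{\mb N}$ have bounded
nonnegative entries. With $\mb 1$ the all-ones vector,
$\mb v=(\mb I+\bm\Theta_1)\mb 1$ has entries in $[1,C]$, and \eqref{eq:two2}
gives $\tilde{\mb N}\mb v=\mb v-\mb 1+\cO(n^{-2})$. For $n\ge C$ this is at most
$(1-c)\mb v$, whence
\begin{equation}\label{eq:gap}
\varrho(\cN(\tilde{\mb G},\tilde{\mb G}))\le1-c .
\end{equation}
Let $q\ge0$ be any solution of \eqref{eq:fp}, and put
$d_\beta=\epsilon_\beta(\tilde q_\beta-q_\beta)$. By \eqref{eq:one2}, the
resolvent identity and \eqref{eq:sign},
\[
d=\cN(\tilde{\mb G},\bar{\mb G})\,d+\cO(n^{-2}).
\]
The matrix here has fixed size and bounded entries. Its spectral radius is at
most $1-c$ by \eqref{eq:rho}, \eqref{eq:gap} and Lemma \ref{lem:fp}. Cramer's
rule gives $d=\cO(n^{-2})$, and therefore
\begin{equation}\label{eq:close}
\tilde q=q+\cO(n^{-2}),\qquad
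\E[\tr(\mb Z\mb G)]=\tr(\mb Z\bar{\mb G})+\cO(n^{-2}).
\end{equation}
For $n<C$ these estimates hold trivially.

Now replace every deterministic matrix of the network by its Kronecker product
with $\mb I_r$. This \emph{enlarged network} has $nr$ antennas, but the same
$K,m,b$, the same equations \eqref{eq:fp} and the same matrices $\mb N_{aa'}$.
Letting $r\to\infty$ in \eqref{eq:close} shows that $q$ is unique. The same limit
in \eqref{eq:gap}, together with \eqref{eq:rho}, gives
$\varrho(\mb N_{aa'})\le1-c$ for every $n$. The real number
$\det(\mb I-\tau\mb N_{aa'})$ thus does not vanish for $\tau\in[0,1]$, and so it
is positive.

\emph{Variance.}
By \eqref{eq:two2} and \eqref{eq:close},
$\bm\Theta_\tau=(\mb I-\tau\mb N_{aa'})^{-1}\mb N_{aa'}+\cO(n^{-2})$. Since
$\partial J/\partial(\mb Y_\alpha)_{ij}=(\mb U_{\bar\alpha}^\h\mb G\mb U_\alpha)_{ji}$,
formulas \eqref{eq:cov} and \eqref{eq:sign} yield
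\begin{align*}
\Cov[J_a,J_{a'}]
&=-\int_0^1\sum_\alpha\E\big[\tr(\mb U_{\bar\alpha}^\h\mb G\mb U_\alpha
\mb U_\alpha^\h\mb G'\mb U_{\bar\alpha})\big]\,d\tau\\
&=\int_0^1\Tr\bm\Theta_\tau\,d\tau=-\ln\det(\mb I-\mb N_{aa'})+\cO(n^{-2}).
\end{align*}
This proves (b).

\emph{Mean.}
For $u\in[0,1]$ let
$\mb L_u=\mb L((1-u)q)+\sqrt u\sum_\alpha\mb U_\alpha\mb Y_\alpha\mb U_{\bar\alpha}^\h$.
It belongs to a network with correlation matrices $\sqrt u\,\mb R_e$ and
$\sqrt u\,\mb T_e$, and with modified, still bounded, $\bSig$ and $\bGam$. For
that network \eqref{eq:fp} is solved by $\sqrt u\,q$, with the same
$\bar{\mb G}$. Put
$\hat q_\alpha(u)=\tr(\mb U_{\bar\alpha}^\h\mb L_u^{-1}\mb U_{\bar\alpha})$. Then
$\E|\hat q(u)-q|^2=\cO(n^{-2})$ uniformly in $u$, by \eqref{eq:poinc} and
\eqref{eq:close}. Integration by parts gives
\begin{align*}
\frac{d}{du}\E[\ln\det\mb L_u]
&=\frac n2\sum_\alpha\E[\hat q_\alpha(u)\hat q_{\bar\alpha}(u)]
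-n\sum_\alpha q_\alpha\E[\hat q_{\bar\alpha}(u)]\\
&=\frac n2\sum_\alpha
\E\big[(\hat q_\alpha(u)-q_\alpha)(\hat q_{\bar\alpha}(u)-q_{\bar\alpha})\big]
-n\sum_es_et_e .
\end{align*}
The first term in the last line is $\cO(n^{-1})$. Integrating over $u$ gives
$\E[J_a]=\bar J_a+\cO(n^{-1})$, which proves (a).

\subsection{Constructing the Transport Map}

We turn to Theorem \ref{thm:zero}. Until the end of its proof, constants depend
on $m,b,\ell$. We fix the level $\lambda=2C_0+3$.

\begin{lemma}\label{lem:transport}
There are a constant $z_0>0$, a polynomial $\Lambda(z)$ with $\Lambda(0)=0$, and
smooth maps $\psi_p:\cV\to\cV$ such that $\psi^0=\sum_{p=1}^nz^p\psi_p$ satisfies,
for complex $|z|\le z_0$ and $\|\mb S\|\le2\lambda$,
\begin{gather}
\|\psi^0(\mb S)\|+\|D\psi^0(\mb S)\|\le C|z|,\qquad|\Lambda(z)|\le Cn^2,
\label{eq:psi0}\\
\cE_z[\psi^0](\mb S)=\exp\left(\Lambda(z)+\cO(n^22^{-n})\right).\label{eq:flat}
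\end{gather}
\end{lemma}

\begin{IEEEproof}
\emph{Step 1: derivatives of $F$.} Let $\|\cdot\|_1$ be the trace norm. For a
smooth function $\Phi$ on $\cV$ and $k\ge1$ put
\[
|\Phi|_k(\mb S)=\sup\big\{|D^k\Phi(\mb S)[\mb B_1,\dots,\mb B_k]|:\
\mb B_i\in\cV,\ \|\mb B_1\|_1\le1,\ \|\mb B_2\|,\dots,\|\mb B_k\|\le1\big\}.
\]
By duality, this is the supremum of $\|D^{k-1}\nabla\Phi[\mb B_2,\dots,\mb B_k]\|$.
The Leibniz rule gives
\begin{equation}\label{eq:leibniz}
|\Tr(\nabla\Phi\nabla\Psi)|_k\le\sum_{j=0}^k\binom kj|\Phi|_{j+1}|\Psi|_{k-j+1}.
\end{equation}
Indeed, in each term the factor that does not contain $\mb B_1$ is bounded in
spectral norm, and it serves as one more argument of the factor that does.

For $\|\mb Z\|\le r=c(1+\|\mb S\|)^{-\ell}$ the extension \eqref{eq:ext} is
defined, and
\[
|DJ(\mb S+\mb Z)[\mb B_1]|
=\big|\Tr\big((\mb I+\bXi(\mb S+\mb Z))^{-1}D\bXi(\mb S+\mb Z)[\mb B_1]\big)\big|
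\le C(1+\|\mb S\|)^\ell\|\mb B_1\|_1 .
\]
For $k\ge2$ apply Cauchy's estimate with $\mb Z=\sum_{i\ge2}\zeta_i\mb B_i$ and
$|\zeta_i|\le r/(k-1)$. As $(k-1)^{k-1}\le e^kk!$, we obtain
\begin{equation}\label{eq:F}
|F|_k\le k!\,w^k\quad(k\ge1),\qquad w(\mb S)=C(1+\|\mb S\|)^\ell .
\end{equation}

\emph{Step 2: the heat flow.} Let
$\cP_\tau\Phi(\mb S)=\E[\Phi(\mb S+\sqrt\tau\,\mb S_w)]$. For real $z$ put
$W(\tau,\mb S)=\frac1n\ln\cP_\tau e^{nzF}(\mb S)$. All derivatives of $e^{nzF}$
are polynomially bounded, so $W$ is smooth in
$(\tau,\mb S,z)\in[0,1]\times\cV\times\mathbb R$. The heat equation becomes
\begin{equation}\label{eq:hj}
\partial_\tau W=\frac1{2n}\Delta W+\frac12\Tr\big((\nabla W)^2\big),
\qquad W(0,\cdot)=zF .
\end{equation}
The $p$th Taylor coefficient $W_p$ of $W$ at $z=0$ is $n^{p-1}/p!$ times the
$p$th cumulant of $F(\mb S+\sqrt\tau\,\mb S_w)$. Its derivatives are polynomially
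bounded. We have $W_1=\cP_\tau F$, and Duhamel's formula gives for $p\ge2$
\begin{equation}\label{eq:duhamel}
W_p(\tau)=\frac12\sum_{i=1}^{p-1}\int_0^\tau
\cP_{\tau-u}\Tr\big(\nabla W_i(u)\nabla W_{p-i}(u)\big)\,du .
\end{equation}
Define numbers $h_{p,k}$ by $h_{1,k}=1$ and
\[
(p-1)h_{p,k}=\frac12\sum_{i=1}^{p-1}\sum_{j=0}^k(j+1)h_{i,j+1}\,(k-j+1)h_{p-i,k-j+1}.
\]
Then
\begin{equation}\label{eq:Wp}
|W_p(\tau)|_k\le k!\,h_{p,k}\,\tau^{p-1}\,\cP_\tau(w^{2p+k-2}),\qquad p,k\ge1 .
\end{equation}
For $p=1$ this follows from \eqref{eq:F}. The induction step uses
\eqref{eq:duhamel}, \eqref{eq:leibniz}, the inequality
$\cP_u(w^i)\cP_u(w^j)\le\cP_u(w^{i+j})$, which follows from H\"older's, and
$\cP_{\tau-u}\cP_u=\cP_\tau$.

The series $h(\tau,x)=\sum h_{p,k}\tau^{p-1}x^k$ solves
$\partial_\tau h=\frac12(\partial_xh)^2$ with $h(0,x)=1/(1-x)$. By the
Cauchy--Kovalevskaya theorem it converges near the origin, so
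$h_{p,k}\le C^{p+k}$. Together with \eqref{eq:mom} this gives
\begin{equation}\label{eq:Wp2}
|W_p(\tau)|_k(\mb S)\le k!\,C^{p+k}\qquad
\text{for }p\le n,\ k\le n+2,\ \tau\le1,\ \|\mb S\|\le2\lambda .
\end{equation}

\emph{Step 3: the real flow.} Consider
\[
\frac{d\mb S_\theta}{d\theta}=(\nabla W)(1-\theta^2,\theta\mb S_\theta),
\qquad\mb S_\theta|_{\theta=0}=\mb S .
\]
The vector field vanishes for $z=0$. So for $\mb S$ in a bounded set and small
real $z$, the solution exists on $[0,1]$ and is smooth in $(\theta,\mb S,z)$. How
small $z$ must be may depend on $n$; this will not matter. By Liouville's
formula, the $\theta$-derivative of
$nW(1-\theta^2,\theta\mb S_\theta)-\frac n2\Tr\mb S_\theta^2+\ln\det D\mb S_\theta$
equals
\[
n\Big(-2\theta\,\partial_\tau W+\Tr(\mb S_\theta\nabla W)
+\theta\Tr\big((\nabla W)^2\big)\Big)-n\Tr(\mb S_\theta\nabla W)+\theta\Delta W,
\]
which is zero by \eqref{eq:hj}. Put $y_\theta=\mb S_\theta-\mb S$. Comparing
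$\theta=0$ with $\theta=1$ gives
\begin{equation}\label{eq:exact}
\cE_z[y_1](\mb S)=\E[e^{nzF(\mb S_w)}].
\end{equation}
We let $\psi_p(\mb S)$ be the $p$th Taylor coefficient of $y_1$ at $z=0$.

\emph{Step 4: bounds on $\psi_p$.} Let $\|\mb S\|\le2\lambda$. As formal power
series in $z$, with $W_p$ evaluated at $(1-\theta^2,\theta\mb S)$,
\[
\frac{dy}{d\theta}=\sum_{p\ge1,\,k\ge0}\frac{z^p\theta^k}{k!}D^k\nabla W_p[y,\dots,y],
\qquad
\frac{d\,Dy}{d\theta}=\sum_{p\ge1,\,k\ge0}\frac{z^p\theta^{k+1}}{k!}
D^{k+1}\nabla W_p[y,\dots,y,\cdot\,]\circ(\mr{id}+Dy).
\]
For $\mb B_i\in\cV$ the operator
$D^{k+1}\nabla W_p[\mb B_1,\dots,\mb B_k,\cdot\,]$ is symmetric on $\cV$. Its
Euclidean norm therefore equals its spectral radius. This is at most its norm on
$(\cV,\|\cdot\|)$, hence at most $|W_p|_{k+2}\prod_i\|\mb B_i\|$.

Since $y$ has no constant term, only $p,k\le n$ contribute up to order $z^n$. By
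\eqref{eq:Wp2} there is a constant $B$ with
$|W_p|_{k+1},|W_p|_{k+2}\le k!\,B^{p+k}$ in this range. By induction on the
order, the norms of the first $n$ coefficients of $y$ and $Dy$ are at most the
corresponding coefficients of $\eta$ and $\zeta$, where
\[
\frac{d\eta}{d\theta}=\frac{Bz}{(1-Bz)(1-B\eta)},\qquad
\frac{d\zeta}{d\theta}=\frac{Bz\,(1+\zeta)}{(1-Bz)(1-B\eta)},\qquad
\eta(0)=\zeta(0)=0 .
\]
At $\theta=1$ these scalar functions are holomorphic near $z=0$, and they do not
depend on $n$. Hence $\|\psi_p\|,\|D\psi_p\|\le C^p$ for $p\le n$. This proves
the first bound in \eqref{eq:psi0} for $|z|\le2z_0$, if $z_0$ is small.

\emph{Step 5: continuation.} For $z_0$ small enough, the function
\[
\Phi_{\mb S}(z)=nzF(\mb S+\psi^0)-n\Tr(\mb S\psi^0)-\frac n2\Tr\big((\psi^0)^2\big)
+\Tr\ln(\mr{id}+D\psi^0)
\]
is holomorphic on $|z|\le2z_0$. It is bounded there by $Cn^2$, because
$\dim\cV=2mn^2$. For real $z\to0$, both $\psi^0-y_1$ and its derivative in
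$\mb S$ vanish to order $n+1$. By \eqref{eq:exact}, the Taylor polynomial of
$\Phi_{\mb S}$ of degree $n$ is thus that of $\ln\E[e^{nzF(\mb S_w)}]$. It does
not depend on $\mb S$, and we call it $\Lambda$. Cauchy's estimates give
$|\Lambda|\le Cn^2$ and $|\Phi_{\mb S}-\Lambda|\le Cn^22^{-n}$ on $|z|\le z_0$.
\end{IEEEproof}

\subsection{Cutting Off Large Eigenvalues}

For $\mb S\in\cV$ let $x_j=\sigma_j(\mb S)$, and let $k=k(\mb S)$ be the number
of indices $j$ with $x_j>\lambda$. We write $\|\mb S\|_{(k)}=x_1+\dots+x_k$.

\begin{lemma}\label{lem:cut}
There are a constant $z_1\in(0,z_0]$ and smooth maps
$\psi:\cV\to\cV_{\mathbb C}$, polynomial in $z$ and $\cV$-valued for real $z$,
with the following properties for $|z|\le z_1$. The map $\psi$ is bounded, and
$D\psi$ is polynomially bounded. For every $\mb S\in\cV$, $\cE_z[\psi](\mb S)$ is
defined and holomorphic in $z$. It equals $\cE_z[\psi^0](\mb S)$ if $k=0$, and in
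general
\begin{equation}\label{eq:cut}
|\cE_z[\psi](\mb S)|\le C\,|e^{\Lambda(z)}|\,
\exp\left(C|z|^{1/\ell}\,n\,\|\mb S\|_{(k)}\right).
\end{equation}
\end{lemma}

\begin{IEEEproof}
\emph{Step 1: changes of small rank.} Let $\bm\Pi$ be a block matrix with a
bounded number of blocks, each a sum of boundedly many words of degree at most
$\ell$. If its argument is changed by a matrix of rank $j$, then $\bm\Pi$ changes
by rank at most $Cj$. The derivative $D\bm\Pi$ is built from maps
$\mb B\mapsto\mb u\mb B_i\mb u'$ with words $\mb u,\mb u'$, so it changes by rank
at most $Cnj$. Setting the $j$ eigenvalues of $\mb S$ of largest modulus to zero
leaves an element of $\cV$ of norm $x_{j+1}$. Hence, for any large enough integer
constant $C_1$,
\begin{equation}\label{eq:sv}
\sigma_{C_1j+1}(\bm\Pi(\mb S))+\sigma_{C_1nj+1}(D\bm\Pi(\mb S))\le C(1+x_{j+1})^\ell,
\qquad j\ge0 .
\end{equation}
Singular values beyond the dimension are read as zero.

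\emph{Step 2: definition of $\psi$.} Choose a smooth $1$-Lipschitz function $f$
with $f(x)=x$ on $[-\lambda,\lambda]$ and $|f|\le2\lambda$. Put
$\mb S'=f(\mb S)$. Let $\mb C(\mb S)$ be the block row consisting of
$\mb S_1,\dots,\mb S_{2m}$ and of all contiguous subwords of the words in the
$\mb P_i$ and $\mb P_i^\h$. This family is closed under adjoints. Put
\[
\cM(\mb S)=\begin{pmatrix}\mb 0&\mb C(\mb S)\\ \mb C(\mb S)^\h&\mb 0\end{pmatrix},
\]
and let $\lambda_1$ be a constant bounding $\|\cM\|$ on $\{\|\mb S\|\le2\lambda\}$.
Choose a smooth even $\varphi:\mathbb R\to[0,1]$ that equals $1$ on
$[-\lambda_1,\lambda_1]$ and vanishes outside $[-2\lambda_1,2\lambda_1]$. Let
$\chi=\varphi((\mb C\mb C^\h)^{1/2})$, which is the upper left $n\times n$ block
of $\varphi(\cM(\mb S))$. We define
\[
\psi(\mb S)=\chi\,\psi^0(\mb S')\,\chi ,
\]
where $\chi$ acts on each of the $2m$ diagonal blocks. This map is smooth and
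bounded, and $D\psi$ is polynomially bounded by (M3).

We have $\|\chi\mb C\|\le2\lambda_1$. Thus
$\|\chi\mb u\|,\|\mb u\chi\|\le2\lambda_1$ for every block $\mb u$ of
$\mb C(\mb S)$. Every term of $\bXi(\mb S+\psi)-\bXi(\mb S)$ has the form
$\mb u_0\psi^{(j_1)}\mb u_1\cdots\psi^{(j_r)}\mb u_r$ with $r\ge1$, where the
$\psi^{(j)}$ are diagonal blocks of $\psi$. Each subword $\mb u_i$ in it is
adjacent to a factor $\chi$. Therefore, for \emph{all} $\mb S\in\cV$,
\begin{equation}\label{eq:small}
\|\bXi(\mb S+\psi)-\bXi(\mb S)\|+\|\mb S\psi\|+\|\psi\|\le C|z| .
\end{equation}
So $\cE_z[\psi](\mb S)$ is defined and holomorphic for $|z|\le z_1$, if $z_1\le1$
is small.

\emph{Step 3: ranks.} Write $\psi'=\psi^0(\mb S')$. We have
$\rank(\mb S-\mb S')\le k$ and $\|\cM(\mb S')\|\le\lambda_1$. Hence $\cM(\mb S)$
has at most $Ck$ eigenvalues outside $[-\lambda_1,\lambda_1]$. It follows that
\begin{equation}\label{eq:rank}
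\rank(\mb I-\chi)\le Ck,\qquad\rank(\psi-\psi')\le Ck .
\end{equation}
If both arguments lie in $[-\lambda_1,\lambda_1]$, the divided difference of
$\varphi$ is $0$. If both lie in $[-\lambda,\lambda]$, that of $f$ is $1$. By
(M3), the operators $(D\varphi)(\cM(\mb S))$ and $Df(\mb S)-\mr{id}$ therefore
have norm at most $C$ and rank at most $Cnk$. By \eqref{eq:rank}, the same holds
for $\mb B\mapsto\chi\mb B\chi-\mb B$.

\emph{Step 4: the Jacobian.} The product rule gives
\[
D\psi[\mb B]=D\chi[\mb B]\,\psi'\chi+\chi\psi'\,D\chi[\mb B]
+\chi\,(D\psi^0)(\mb S')\big[Df(\mb S)[\mb B]\big]\,\chi .
\]
By Step 3 and \eqref{eq:psi0},
\[
\mathcal Z:=D\psi(\mb S)-(D\psi^0)(\mb S')=\mathcal Z_1\circ D\cM(\mb S)+\mathcal Z_2,
\]
where $\mathcal Z_1,\mathcal Z_2$ have norm at most $C|z|$ and rank at most $Cnk$.
If $k=0$, then $\mb S'=\mb S$, $\psi=\psi'$ and $\mathcal Z=0$, so
$\cE_z[\psi](\mb S)=\cE_z[\psi^0](\mb S)$. In general
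$\rank\mathcal Z\le C_1nk$, and \eqref{eq:sv} gives
$\sigma_{C_1nj+1}(\mathcal Z)\le C|z|x_{j+1}^\ell$ for $0\le j<k$. We may assume
$\|(D\psi^0)(\mb S')\|\le\frac12$. Then (M1) and $\ln(1+x)\le\ell x^{1/\ell}$
yield
\begin{equation}\label{eq:jac}
\ln\left|\frac{\det(\mr{id}+D\psi(\mb S))}{\det(\mr{id}+(D\psi^0)(\mb S'))}\right|
\le C_1n\sum_{j=1}^k\ln(1+C|z|x_j^\ell)\le C|z|^{1/\ell}n\|\mb S\|_{(k)} .
\end{equation}

\emph{Step 5: the exponent.} The matrices $\mb S\psi-\mb S'\psi'$ and
$\psi^2-\psi'^2$ have rank at most $Ck$ and norm at most $C|z|$, by
\eqref{eq:small} and \eqref{eq:rank}. Their traces are thus $\cO(|z|k)$. Next,
$\bXi(\mb S)-\bXi(\mb S')$ has rank at most $Ck$, and both
$\mb I+\bXi(\mb S)$ and $\mb I+\bXi(\mb S')$ have inverses of norm at most $1$.
Applying (M1) in both directions and using \eqref{eq:sv}, we get
\[
|J(\mb S)-J(\mb S')|\le\sum_i\ln\big(1+\sigma_i(\bXi(\mb S)-\bXi(\mb S'))\big)
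\le C\|\mb S\|_{(k)} .
\]
The matrices under the logarithm in \eqref{eq:ext}, taken at $(\mb S,\psi)$ and
at $(\mb S',\psi')$, differ by rank at most $Ck$. By (M2) the two traces differ by
at most $Ck$. As $k\le\|\mb S\|_{(k)}$, the exponents in $\cE_z[\psi](\mb S)$ and
$\cE_z[\psi^0](\mb S')$ differ by at most $C|z|n\|\mb S\|_{(k)}$. Combining this
with \eqref{eq:jac}, and with \eqref{eq:flat} at $\mb S'$, proves \eqref{eq:cut}.
\end{IEEEproof}

\subsection{Excluding Zeros}

Decrease $z_1$ until the last factor in \eqref{eq:cut} is at most
$\exp(\frac n2\|\mb S\|_{(k)})$. For fixed $j\ge1$ the norm $\|\cdot\|_{(j)}$ is
$\sqrt j$-Lipschitz on $\cV$, and $\E\|\mb S_w\|_{(j)}\le C_0j$. On the event
$\{k=j\}$ it is at least $\lambda j$. By \eqref{eq:conc} and the choice of
$\lambda$,
\begin{equation}\label{eq:rare}
\E\left[e^{\frac n2\|\mb S_w\|_{(j)}}1_{\{k=j\}}\right]
\le e^{-n\lambda j/2}\,\E\left[e^{n\|\mb S_w\|_{(j)}}\right]
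\le e^{nj(C_0+\frac12-\frac\lambda2)}=e^{-nj}.
\end{equation}
In particular, $\cE_z[\psi](\mb S_w)$ has an integrable majorant on $|z|\le z_1$,
and its expectation is holomorphic in $z$. Identity \eqref{eq:change} holds for
real $z$, and hence on the whole disc. We use \eqref{eq:flat} on $\{k=0\}$. On
the complement we use \eqref{eq:cut} and \eqref{eq:rare}, which also show that
its probability is $\cO(e^{-n})$. The result is
\[
\E[e^{nzF(\mb S_w)}]=e^{\Lambda(z)}\left(1+\cO(n^22^{-n})\right),\qquad|z|\le z_1 .
\]
Together with $|\Lambda|\le Cn^2$, this proves Theorem \ref{thm:zero} for
$n\ge C$. For $n<C$ and $|\nu|\le1$ we have
$|\E[e^{-\nu F}]-1|\le|\nu|\,\E[|F|e^{|F|}]\le C|\nu|$, so it suffices to
decrease $c$.\hfill$\blacksquare$

\subsection{Bounding Cumulants and Tails}

By \eqref{eq:P}, Theorem \ref{thm:zero} applies to $F=I$. Cauchy's estimate gives
$|\cC_p|\le Cn^2p!\,(cn)^{-p}$, which is \eqref{eq:cum}. On a smaller disc the
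terms with $p\ge3$ in the series of $\ln g_I$ sum to $\cO(|\nu|^3/n)$. With (a)
and (b) we obtain \eqref{eq:cgf}, and (c) is proved.

In the setting of (d) we have $\Var[I]\ge v_0/2$. By \eqref{eq:cum}, Lemma
\ref{lem:ss} applies with $\delta=cn$ to $\xi=(\E[I]-I)/\sqrt{\Var[I]}$. By (a)
and (b),
\[
P_{\mr{out}}(x)=\Prob[\xi\ge x'],\qquad x'=x+\cO(n^{-1}+|x|n^{-2}).
\]
Thus $|Q(x')-Q(x)|\le C/n$ for all $x$, which gives the uniform bound. That bound
implies \eqref{eq:out} for $x\le1$. For $1\le x\le cn$ we have $x'\ge0$ and
$|\ln Q(x')-\ln Q(x)|\le Cx/n$, so \eqref{eq:out} follows from Lemma
\ref{lem:ss}. The upper tail is treated by using $-\xi$. The existence of a zero
is shown in Appendix \ref{app:opt}, and (e) in Appendix \ref{app:var}.
\hfill$\blacksquare$

\section{Comparison with Known Results}

Consider a chain with $\mb A=\mb 0$, block diagonal $\bSig_a$ and $\bGam$, and
link $k$ leading from terminal $k$ to terminal $k+1$. The determinant of
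$\bar{\mb L}_a$ then factorizes over the terminals:
\[
\bar J_a=\sum_{k=1}^K\ln\det\big(\mb I+(\bSig_{a,k}+s_{k-1}\mb R_{k-1})
(\bGam_k+t_k\mb T_k)\big)-n\sum_{k=1}^{K-1}s_kt_k .
\]
Here $\bSig_{a,k}$ and $\bGam_k$ are the diagonal blocks, and $s_0=t_K=0$. For
two hops with signal power $\rho$ and unit noise variances this becomes
\[
\bar J_1=\ln\det(\mb I+\rho t_1\mb T_1)
+\ln\det\big(\mb I+t_2(\mb I+s_1\mb R_1)\mb T_2\big)
+\ln\det(\mb I+s_2\mb R_2)-n(s_1t_1+s_2t_2),
\]
and $\bar J_0$ is the case $\rho=0$. Up to normalization, \eqref{eq:fp} is then
the equation system of \cite{zzxs}. The channel of \cite{wrw} corresponds to
$\mb T_1=\frac n{n_{\mr s}}\mb T_{\mr s}$, $\mb R_1=\mb R_{\mr r}$,
$\mb T_2=\frac{\alpha n}{n_{\mr r}}\mb T_{\mr r}$ and $\mb R_2=\mb R_{\mr d}$, in
the notation used there. Note that the two matrices that multiply each other both
belong to the relay. In the mean as printed in the preprint \cite{wrw},
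$\mb T_{\mr r}$ and $\mb R_{\mr d}$ appear in exchanged positions.

Some bound on the correlation matrices beyond a normalization of their traces is
necessary. For a single link whose correlation matrices have rank one and trace
proportional to $n$, one has $I=\ln(1+cn\,\xi)$ with $\xi$ exponentially
distributed. This is not asymptotically Gaussian.

\section{Conclusion}

For every acyclic AF network with bounded Kronecker correlations, the cumulant
generating function of the mutual information is holomorphic on a disc of radius
proportional to $n$. Its first two coefficients are given by $2m$ scalar
equations for each of $J_0$ and $J_1$. This proves the structure that the replica
method predicts, for all cumulants at once, and it controls the outage
probability for rates down to a fixed fraction below the ergodic rate. Our
constants depend on the size of the network and on the signal-to-noise ratio, and
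we have not tried to optimize them. Rates further below the mean, a number of
hops growing with $n$, and non-Gaussian fading are not covered.

\appendices

\section{Optimality of the Orders}\label{app:opt}

\emph{The radius.} Suppose that $g_I$ has no zeros in $|\nu|\le R$, where
$R\ge n$. By \eqref{eq:sv},
$0\le I\le J_1\le C\sum_{j=1}^{2mn}(1+\sqrt{x_j})$. Young's inequality gives
$RI\le\frac n4\Tr\mb S^2+CR^{4/3}n^{2/3}$. Since
$\E[\exp(\frac n4\Tr\mb S_w^2)]=2^{mn^2}$, it follows that
$\Re\ln g_I\le CR^{4/3}n^{2/3}$ on the disc. The Borel--Carath\'eodory inequality
bounds the second Taylor coefficient of $\ln g_I$ by $2R^{-2}$ times this number.
Therefore
\[
\Var[I]\le C(n/R)^{2/3}.
\]
If $\Var[I]\ge v_0/2$, this forces $R\le Cn$, which completes (d).

\emph{Cumulants of fixed order.} The power $n^{2-p}$ in \eqref{eq:cum} cannot be
improved for any $p\ge2$. Take a single uncorrelated link between two terminals
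with $n/2$ antennas each, so that $I=\ln\det(\mb I+\rho\mb Q)$ with
$\mb Q=\mb H\mb H^\h$ and $0<\rho\le1$. For $|u|\le1$ put
$F_u=\Tr\mb Q+u\rho^{-2}(I-\rho\Tr\mb Q)$. Its derivative is
\[
DF_u[\mb B]=\Tr\big((\mb I-u\mb Q(\mb I+\rho\mb Q)^{-1})\,D\mb Q[\mb B]\big),
\]
so \eqref{eq:F} holds uniformly in $\rho$ and $u$, by the same proof. The
recursion \eqref{eq:duhamel} is an identity between moments and needs only
polynomial growth. Together with \eqref{eq:Wp} and
$|\Tr(\nabla\Phi\nabla\Psi)|\le2mn|\Phi|_1|\Psi|_1$, it shows that the $p$th
cumulant of $F_u$ is $n^{2-p}\pi(u)$, where $\pi$ is a polynomial of degree at
most $p$ bounded on $[-1,1]$ by a constant depending on $p$ only. The same is
then true of $\pi'$. Since $\Tr\mb Q$ is Gamma distributed, $\pi(0)=(p-1)!/4$. As
$I=\rho F_\rho$, we conclude that
\[
\cC_p=\rho^pn^{2-p}\big((p-1)!/4+\cO_p(\rho)\big)
\]
uniformly in $n$. For small fixed $\rho$ this has exact order $n^{2-p}$.

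\section{A Lower Bound on the Variance}\label{app:var}

We prove (e). Multiply the matrices $\mb X_e$ of all links that leave the source
by $u>0$. Under the hypotheses of (e), this scales the end-to-end channel by $u$
and leaves the noise unchanged. So $I$ becomes $\ln\det(\mb I+u^2\mb Q)$ for a
matrix $\mb Q\ge0$. The noise covariance at the destination is at least $\mb I$,
whence $\E[\Tr\mb Q]\le\E[\Tr(\mb P_1\mb P_1^\h)]\le Cn$.

Let $Z=n\sum\Tr(\mb X_e\mb X_e^\h)$, summed over the same links, so that
$\Var[Z]\le mn^2$. Differentiating the Gaussian density at $u=1$ gives
$\Cov[I,Z]=\E[\Tr(\mb Q(\mb I+\mb Q)^{-1})]$. From $\ln(1+x)\le x/\sqrt{1+x}$ and
the Cauchy--Schwarz inequality,
\[
\E[I]^2\le\E[\Tr\mb Q]\;\E[\Tr(\mb Q(\mb I+\mb Q)^{-1})]
\le Cn\,\Cov[I,Z]\le Cn^2\sqrt{\Var[I]} .
\]
Apply this to the enlarged network of Section \ref{sec:meanvar}, for which $V$
and the ratio of $\bar I$ to the number of antennas are unchanged. Letting
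$r\to\infty$ and using (a) and (b) gives $V\ge c(\bar I/n)^4$.

\end{document}
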